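\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\renewcommand{\H}{\mathcal{H}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\boV}{\mathcal{V}}
\newcommand{\boC}{\mathcal{C}}
\newcommand{\boM}{\mathcal{M}}
\newcommand{\boL}{\mathcal{L}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\saw}[1]{(\!(#1)\!)}
\newcommand{\fl}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sign}{Sign}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Vol}{Vol}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem*{TheoremC}{Theorem C}
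\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}

\title[Signatures in TQFT : Theta Integrals and Hyperbolic Volume]{Signatures in TQFT : Theta Integrals, Modularity and Hyperbolic Volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We attach to each trivalent graph an integral of Jacobi theta functions, which is a component of a vector-valued modular form. We prove that its normalized radial limits at rational numbers are the signatures $\sigma_g(\frac qp)$ of the $\SU_2$-TQFT. This holds in every genus and extends to marked points and to Hodge numbers. A second integral has weight $2-2g$. In genus $2$ it is the Eichler integral of Marché and Masbaum, and in every genus it has the same leading singularity as $\sigma_g(\frac qp)/p^{2g-2}$ at each rational number. We also bound the ratio of the signature to the dimension by $(Ce^{-cV})^{g-1}$, where $V$ is the hyperbolic volume of the two-bridge knot $K(p,q)$.
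\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Fix coprime odd integers $0<q<p$ and set $\zeta=e^{i\pi q/p}$. At this root of unity, the vector space $\boV_p(S_g)$ which the $\SU_2$-TQFT of \cite{BHMV} assigns to a closed surface of genus $g$ carries a Hermitian form, in general indefinite. Its signature $\sigma_g(\frac qp)$ can be computed in a Frobenius algebra \cite{DM} which is tied to the parabolic representations of the two-bridge knot $K(p,q)$ \cite{Ma,MY}.

Marché and Masbaum \cite{MM} found that in genus $2$ the signature has modular properties. Along the convergents of almost every $\theta$, the quotient $\sigma_2(\frac qp)/p^2$ tends to the value at $\theta$ of
$$\Lambda(\tau)=\frac{16}{\pi^3}\sum_{m\ge1,\ \mathrm{odd}}\frac1{m^3\sin(\pi m\tau)},$$
an Eichler integral of an Eisenstein series of weight $4$. Murakami \cite{Mu} then expressed $\sigma_2(\frac qp)$ itself by radial limits of Eichler integrals. Both results come from a trigonometric formula which is special to genus $2$. At the end of \cite{MM}, the authors ask for a direct link between the sum of signs defining the signature and boundary values of modular forms. They also ask for an extension to higher genus and marked points, and suggest that an Eichler integral of weight $2-2g$ should play the role of $\Lambda$. In this paper we construct modular forms which address these questions in every genus.

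We call a holomorphic function $F$ on the upper half-plane $\H$ {\em modular of weight $k$} if the functions
$$(c\tau+d)^{-k}F\Bigl(\frac{a\tau+b}{c\tau+d}\Bigr),\qquad \begin{pmatrix}a&b\\c&d\end{pmatrix}\in\SL_2(\Z),$$
span a finite dimensional space. Thus $F$ is a component of a vector-valued modular form, with no condition imposed at the cusps. For example, $\Lambda$ is modular of weight $-2$.

Let $G$ be a connected trivalent graph of genus $g\ge2$, with a variable $x_e$ on each edge $e\in E$. A vertex whose three half-edges carry $x_1,x_2,x_3$ defines four linear forms
\begin{equation}\label{forms}
u_0=\tfrac12(x_1+x_2+x_3),\qquad u_i=u_0-x_i\quad(i=1,2,3).
\end{equation}
We let $u$ run over these forms for all vertices. The inequalities $0<u<1$ define the moment polytope $\Delta$ of Jeffrey and Weitsman \cite{JW}. Let $\vartheta$ be the odd Jacobi theta function, normalized as in \eqref{theta} below, and set
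$$\Psi(\tau)=\int_\Delta\frac{\prod_u\vartheta(u,\tau)^{1/2}}{\prod_e\vartheta(x_e,\tau)}\,dx .$$
This single function contains all the signatures in genus $g$.

\begin{TheoremA}
The function $\Psi$ is modular of weight $4-4g$. If $qq^*\equiv1\pmod p$, then
$$\sigma_g\Bigl(\frac qp\Bigr)=\lim_{t\to\infty}\bigl(i\zeta^{-1}(2pt)^4e^{-\pi t}\bigr)^{g-1}\,\Psi\Bigl(\frac{q^*}p+\frac i{p^2t}\Bigr).$$
\end{TheoremA}

The link with the sum of signs holds term by term. As $\tau$ approaches $q^*/p$, the integrand concentrates on the admissible colorings of $G$, and up to a common factor each coloring contributes the sign of the corresponding basis vector. We prove this in Section~\ref{radial}, for surfaces with any number of marked points and arbitrary colors. By varying the exponent $\frac12$ we obtain in the same way all the Hodge numbers of these spaces of conformal blocks, in the sense of Godfard \cite{Go}. Modularity is proved in Section~\ref{modular}.

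In Section~\ref{lambda} we invert the integrand and change the domain of integration. The result can be written without theta functions:
\begin{equation}\label{defLambda}
\Lambda_g(\tau)=2\int_{[0,1]^E}\ \prod_{\text{vertices}}\Bigl(\sum_{m\ge1}\frac{\sin(\pi mx_1)\sin(\pi mx_2)\sin(\pi mx_3)}{\sin(\pi m\tau)}\Bigr)^{1/2}dx .
\end{equation}
The series has no zero on $(0,1)^3\times\H$, and we take the square root which has argument $-\frac\pi4$ for imaginary $\tau$.

\begin{TheoremB}
The function $\Lambda_g$ depends only on the genus of $G$ and is modular of weight $2-2g$. One has $\Lambda_2=\Lambda$. For every reduced fraction $b/c$ and every sequence $q_j/p_j$ with $p_j\to\infty$ and $cq_j-bp_j=\pm1$, the following limits exist and are equal:
$$\lim_{j\to\infty}\Bigl(\frac{q_j}{p_j}-\frac bc\Bigr)^{g-1}\,\frac{\sigma_g(q_j/p_j)}{p_j^{2g-2}}=\lim_{t\searrow0}\,(it)^{g-1}\Lambda_g\Bigl(\frac bc+it\Bigr).$$
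\end{TheoremB}

Sequences of this type were studied by Marché and Yoon \cite{MY}, who computed the left hand side algebraically under a technical condition. Theorem B connects their regime with that of \cite{MM}: their constants are the leading coefficients at the cusps of a modular form. Its weight $2-2g$ matches the normalization by $p^{2g-2}$, which was proposed in \cite{MM} on numerical grounds.

Along such sequences the signature can have the same order $p^{3g-3}$ as the dimension. Section~\ref{bound} shows that this is only possible when the volume of $K(p,q)$ stays bounded.

\begin{TheoremC}
There are absolute constants $C,c>0$ such that for all $g\ge2$ and all coprime odd integers $1<q<p$,
$$\Bigl|\sigma_g\Bigl(\frac qp\Bigr)\Bigr|\le\Bigl(Ce^{-c\Vol(S^3\setminus K(p,q))}\Bigr)^{g-1}\dim\boV_p(S_g).$$
\end{TheoremC}

In particular the signature is negligible compared to the dimension whenever $q/p$ tends to an irrational number, and along the convergents of almost every number one saves a power of $p$ proportional to $g-1$. We do not determine the exact order of growth at irrational points, so the existence of the limits in \cite[Question 5.1]{MM} is not decided here.

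Several ingredients come from other contexts. Without the square roots, integrals of the same theta quotients over a torus are known in physics as Schur indices of theories of class $\mathcal S$, see \cite{Ra,PP}. The square root in \eqref{defLambda} is a multiplication kernel for a Lamé operator, in the sense of Kontsevich and Odesskii \cite{KO}, and Belmans, Galkin and Mukhopadhyay \cite{BGM} glue related kernels along trivalent graphs. Our use of twisted homology follows the theory of hypergeometric integrals \cite{AK}.

\section{Signatures as sums over a polytope}\label{sums}

From now on $G$ is a connected trivalent graph of genus $g$ with $n$ legs. It has $\nu=2g-2+n$ vertices, and we assume that its set $E$ of inner edges, of cardinality $3g-3+n$, is not empty. The inner edges carry variables $x_e$ and the legs carry variables $z_i$. Formula \eqref{forms} defines $4\nu$ linear forms $u=u(x,z)$, counted with multiplicity. At a vertex one has $\sum u_i=\sum x_i$ and $\sum u_i^2=\sum x_i^2$. Therefore
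\begin{equation}\label{balance}
\sum_uu=2\sum_ex_e+\sum_iz_i,\qquad \sum_uu^2=2\sum_ex_e^2+\sum_iz_i^2 .
\end{equation}
We will also use the second identity in polarized form. For $z\in(0,1)^n$ we set
$$\Delta(z)=\{x\in\R^E\ |\ 0<u(x,z)<1\text{ for all }u\}\subset(0,1)^E .$$

Let $\theta=q/p$ be any reduced fraction with $p\ge1$, and let $\kappa\in\Z^n$. A {\em coloring} is a vector $k\in\Z^E$ such that all the numbers
$$m_u=u(k,\kappa)-\tfrac12$$
belong to $\{0,1,\dots,p-1\}$. We denote the set of colorings by $\boC$. These are the usual admissible colorings, with all colors increased by $1$. Put $N_m=\sum_{l=1}^m\lfloor l\theta\rfloor$ and
$$W(k)=\sum_uN_{m_u}-\sum_e(N_{k_e}+N_{k_e-1}),\qquad H(Y)=\sum_{k\in\boC}Y^{W(k)} .$$

The following is a form of \cite[Remark 4.12]{BHMV}.

\begin{Proposition}\label{signsum}
Let $0<q<p$ be odd, let $\lambda\in\{0,\dots,p-2\}^n$ have even sum, and put $\kappa_i=\lambda_i+1$. The signature of $\boV_p(S_{g,n},\lambda)$ is
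$$\sigma_{g,n}(\tfrac qp;\lambda)=(-1)^{\sum_i(\lambda_i/2+N_{\lambda_i})}H(-1).$$
In particular $\sigma_g(\frac qp)=H(-1)$ when $n=0$.
\end{Proposition}

\begin{proof}
Write $\epsilon_l=(-1)^{\lfloor l\theta\rfloor}$. By \cite{DM} (see \cite[Section 2]{MM}), the signatures form a $(1+1)$-dimensional TQFT. Its Frobenius algebra has an orthogonal basis $e_0,\dots,e_{p-2}$ with $\eta(e_j,e_j)=(-1)^j\epsilon_{j+1}$. Its trilinear form vanishes on non-admissible triples. As $(-1)^{N_m}$ is the sign of the quantum factorial $[m]!$, its value on an admissible triple $(j_1,j_2,j_3)$ is $-1$ to the power
$$\tfrac12(j_1+j_2+j_3)+\textstyle\sum_{i=0}^3N_{m_{u_i}}-N_{j_1}-N_{j_2}-N_{j_3}.$$
We contract these forms along $G$. An inner edge of color $j=k_e-1$ occurs twice in the trilinear forms and once in $\eta$. Apart from the terms $N_{m_u}$, it contributes $\epsilon_{k_e}=(-1)^{N_{k_e}+N_{k_e-1}}$. The legs give the global sign.
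\end{proof}

Up to a monomial factor, $H(Y)$ is the Hodge polynomial of $\boV_p(S_{g,n},\lambda)$. We derive this from Godfard's work in the Appendix.

It will be useful to write $W$ in terms of incomplete sums of Dedekind type. Let $\saw x=\{x\}-\frac12$ and
$$D_m=\sum_{l=1}^m\saw{l\theta}=\frac\theta2\,m(m+1)-N_m-\frac m2 .$$
Since $m_u(m_u+1)=u(k,\kappa)^2-\frac14$, the identities \eqref{balance} give
\begin{equation}\label{dedekind}
\sum_uD_{m_u}-\sum_e(D_{k_e}+D_{k_e-1})=h_0-W(k),
\end{equation}
where
$$h_0=\frac\theta2\Bigl(\sum_i\kappa_i^2-\nu\Bigr)-\frac12\sum_i\kappa_i+\nu-\frac{|E|}2$$
does not depend on $k$. For $n=0$ one has $h_0=(g-1)(\frac12-\theta)$.

\section{Signatures as radial limits of theta integrals}\label{radial}

We write $\e(w)=e^{2\pi iw}$ and denote the principal logarithm by $\Log$. Our normalization of the theta function is
\begin{equation}\label{theta}
\vartheta(w,\tau)=\sin(\pi w)\prod_{l\ge1}\frac{(1-\e(l\tau+w))(1-\e(l\tau-w))}{(1-\e(l\tau))^2}.
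\end{equation}
We often omit $\tau$. For $k\in\Z$, $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$ and $J=c\tau+d$, one has the classical formulas
\begin{gather}
\vartheta(w+1)=-\vartheta(w),\qquad\vartheta(w+k\tau)=(-1)^ke^{-\pi i(k^2\tau+2kw)}\vartheta(w),\label{period}\\
\vartheta(w,\gamma\tau)=J^{-1}e^{\pi icJw^2}\vartheta(Jw,\tau).\label{transf}
\end{gather}
For $0<x<1$ we define $\log\vartheta(x,\tau)$ by summing the principal logarithms of the factors in \eqref{theta}. This fixes the real powers of
$$M(x,z;\tau)=\frac{\prod_u\vartheta(u(x,z),\tau)}{\prod_e\vartheta(x_e,\tau)^2},\qquad x\in\Delta(z).$$
For $s>0$ we set
$$\Psi_s(z;\tau)=\int_{\Delta(z)}M(x,z;\tau)^s\,dx .$$

Let us check that the integrand is bounded. At a vertex one has
$$4\prod_{i=0}^3\sin\pi u_i=(\sin\pi x_1\sin\pi x_2)^2-(\cos\pi x_3-\cos\pi x_1\cos\pi x_2)^2\le(\sin\pi x_1\sin\pi x_2)^2 .$$
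Multiplying the three inequalities of this kind at every vertex, we get
\begin{equation}\label{sines}
\prod_u(\sin\pi u)^3\le\prod_e(\sin\pi x_e)^8\qquad\text{on }\Delta(z).
\end{equation}
In particular $\prod_u\sin\pi u\le\prod_e\sin^2\pi x_e$. So $M$ is bounded, locally uniformly in $\tau$, and $\Psi_s$ is holomorphic on $\H$.

\begin{Theorem}\label{limit}
Let $\theta=q/p$ be a reduced fraction and $qq^*\equiv1\pmod p$. Suppose that $pz_i=\kappa_i+\delta_i$ with $\kappa_i\in\Z$ and $|\delta_i|<\frac12$. Then as $t\to\infty$,
$$\Psi_s\Bigl(z;\frac{q^*}p+\frac i{p^2t}\Bigr)=\frac{e^{\pi st(\nu-\sum\delta_i^2)}}{(2pt)^{4\nu s}}\,\bigl(I_s\,(pt)^{2s-1}\bigr)^{|E|}\,\e(-sh_0)\,\bigl(H(\e(s))+o(1)\bigr),$$
where $I_s=\int_\R\cosh(\pi y)^{-2s}dy$.
\end{Theorem}

For $n=0$ and $s=\frac12$ we have $I_s=1$ and $\e(-sh_0)=(-i\zeta)^{g-1}$. This gives the limit formula of Theorem A.

\begin{Remark}{\em
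Taking $z_i=(\lambda_i+1)/p$, we obtain the signature and the Hodge polynomial for any colors $\lambda$. One may also fix a rational point $z$ with odd denominators. The theorem then applies to the same function at every $q/p$, with colors growing linearly in $p$.}
\end{Remark}

The proof needs two lemmas. We write $\tau_t=\frac{q^*}p+\frac i{p^2t}$ and
$$B(r)=\{r\}(1-\{r\}).$$
For $r\ge0$ one has $B(r)=r-r^2+2\sum_{l\ge1}(r-l)_+$, where $x_+=\max(x,0)$.

\begin{Lemma}\label{vertical}
For $0<r<p$, the following hold as $t\to\infty$.
\begin{enumerate}
\item[(i)] Uniformly for $r$ in a compact set containing no integer,
$$\log\vartheta(r/p,\tau_t)=-\log(2pt)+\pi tB(r)-2\pi iD_{\lfloor r\rfloor}+o(1).$$
\item[(ii)] If $0<k<p$ is an integer and $r=k+\xi$, then uniformly for $|\xi|\le\frac12$,
\begin{multline*}
\log\vartheta(r/p,\tau_t)=-\log(pt)-\pi t\xi^2-\pi i(D_k+D_{k-1})\\+\Log\cosh\pi\bigl(t\xi-i\saw{k\theta}\bigr)+o(1).
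\end{multline*}
\item[(iii)] There is a constant $C$, depending only on $p$, such that for $t\ge1$
$$(Ct)^{-1}\sin(\pi r/p)\le e^{-\pi tB(r)}|\vartheta(r/p,\tau_t)|\le C\sin(\pi r/p).$$
\end{enumerate}
\end{Lemma}

\begin{proof}
We have $\tau_t=\gamma(-\theta+it)$ with $\gamma=\left(\begin{smallmatrix}q^*&*\\p&q\end{smallmatrix}\right)$ and $J=ipt$. Hence \eqref{transf} gives
$$\vartheta(r/p,\tau_t)=(ipt)^{-1}e^{-\pi tr^2}\vartheta(irt,-\theta+it).$$
Expand the right hand side by \eqref{theta}. For $0<r<p$, no factor of the infinite product meets $(-\infty,0]$, because $l\theta\notin\Z$ for $0<l<p$. Summing principal logarithms therefore gives a logarithm which is continuous in $r$. It is our determination, as one sees by letting $r\to0$. With $Y_l=e^{2\pi t(r-l)}\e(-l\theta)$, we find
\begin{multline*}
\log\vartheta(r/p,\tau_t)=-\log(2pt)+\pi t(r-r^2)+\log(1-e^{-2\pi tr})\\+\sum_{l=1}^p\Log(1-Y_l)+O(e^{-2\pi t}).
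\end{multline*}
We now use
\begin{equation}\label{flip}
\Log(1-Y)=\Log(1-Y^{-1})+\Log(-Y)\qquad(Y\notin[0,\infty)),
\end{equation}
and $\Log(-Y_l)=2\pi t(r-l)-2\pi i\saw{l\theta}$ for $0<l<p$. Applying \eqref{flip} to all $l\le r$ gives (i). It also shows that $te^{-\pi tB(r)}|\vartheta(r/p,\tau_t)|$ lies between two positive multiples of $\min(1,tr,t(p-r))$, which implies (iii). For (ii), apply \eqref{flip} to $l<k$ and write $1-Y_k=2e^{\pi y}\cosh\pi y$ with $y=t\xi-i\saw{k\theta}$.
\end{proof}

\begin{Lemma}\label{octa}
Let $x\in\R^3$, and let $\varrho$ be its $\ell^1$-distance to the set of integer triples with odd sum. Then
$$\sum_{i=0}^3B(u_i)-\sum_{i=1}^3B(x_i)\le\max(0,1-\varrho).$$
\end{Lemma}

\begin{proof}
Translating $(u_1,u_2,u_3)$ by $\Z^3$ changes neither side, so we may assume $0\le u_1,u_2,u_3\le1$. The polynomial parts of $B$ cancel, and the left hand side is
$$2(u_0-1)_++2(u_0-2)_+-2\sum_{i=1}^3(x_i-1)_+ .$$
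If $u_0\le1$, all $x_i$ are at most $1$ and this is zero. If $u_0\ge2$, all $x_i$ are at least $1$ and it is zero again. Otherwise it equals $1-\sum|x_i-1|\le1-\varrho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{limit}]
Put $\Phi(y)=\sum_uB(u(y,pz))-2\sum_eB(y_e)$. By Lemma~\ref{vertical}(iii) and \eqref{sines},
$$|M(x,z;\tau_t)|\le C't^{2|E|}e^{\pi t\Phi(px)} .$$
The function $\Phi$ is the sum over the vertices of the expression in Lemma~\ref{octa}, plus $\sum_iB(pz_i)=\sum_i(|\delta_i|-\delta_i^2)$. A vertex has at most two legs. So its term is at most the positive number $1-\sum|\delta_i|$, the sum being over these legs. Equality requires that the $y_e$ at this vertex be integers, and that their sum with the $\kappa_i$ at this vertex be odd. Note also that $|u(y,pz)-u(y,\kappa)|<\frac12$. It follows that
$$\Phi\le\nu-\sum_i\delta_i^2$$
on the closure of $p\Delta(z)$, that equality can hold only at points of $\boC$, and that all points of $\boC$ lie in the open set $p\Delta(z)$. Outside fixed small neighborhoods of these points, the integral is exponentially smaller than the factor in the statement.

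Let $k\in\boC$ and $px=k+\xi$ with $\xi$ small. Then $B(u(px,pz))=\frac14-u(\xi,\delta)^2$. We apply Lemma~\ref{vertical}(i) to the numerator of $M$ and (ii) to the denominator. By \eqref{balance} the terms $t\xi_e^2$ cancel, and by \eqref{dedekind} we get
\begin{multline*}
\log M=-4\nu\log(2pt)+2|E|\log(pt)+\pi t\Bigl(\nu-\sum_i\delta_i^2\Bigr)+2\pi i\,(W(k)-h_0)\\
-2\sum_e\Log\cosh\pi\bigl(t\xi_e-i\saw{k_e\theta}\bigr)+o(1),
\end{multline*}
uniformly in $\xi$. Take the $t\xi_e$ as variables of integration, which gives a factor $(pt)^{-|E|}$. By Cauchy's theorem, $\int_\R(\cosh\pi(y-i\beta))^{-2s}dy=I_s$ for $|\beta|<\frac12$. So $k$ contributes the factor in the statement times $\e(sW(k))+o(1)$. Summing over $k$ proves the theorem.
\end{proof}

\section{Modularity properties of the theta integrals}\label{modular}

The next result completes the proof of Theorem A.

\begin{Theorem}\label{finite}
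For $s>0$ and $z\in(0,1)^n\cap\Q^n$, the function $\tau\mapsto\Psi_s(z;\tau)$ is modular of weight $k_s=(2s-1)|E|-4\nu s$.
\end{Theorem}

If $k_s$ is not an integer, any branch of $(c\tau+d)^{-k_s}$ may be used in the definition. The idea of the proof is that the modular transforms of $\Psi_s$ are integrals of one closed form over different cycles.

\subsection{A closed form on a torus}\label{form}
For a row vector $\xi=(r,v)\in\R^2$, put $w=r\tau+v$ and consider the Klein form $K_\tau(\xi)=e^{\pi irw}\vartheta(w,\tau)$, as in \cite{KL}. It vanishes exactly on $\Z^2$, and $|K_\tau(\xi)|$ is comparable to the distance $\|\xi\|$ from $\xi$ to $\Z^2$. Formulas \eqref{period} and \eqref{transf} become
\begin{equation}\label{klein}
K_\tau(\xi+m)=\pm e^{\pi i\det(\xi,m)}K_\tau(\xi),\qquad K_{\gamma\tau}(\xi)=J^{-1}K_\tau(\xi\gamma),
\end{equation}
where $m\in\Z^2$ and the sign depends only on $m$ modulo $2$. For $\xi\in(\R^2)^E$ and $\eta\in(\R^2)^n$ we set
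$$\boM_\tau(\xi,\eta)=\frac{\prod_uK_\tau(u(\xi,\eta))}{\prod_eK_\tau(\xi_e)^2}.$$
The polarized form of \eqref{balance} has three consequences.
\begin{enumerate}
\item[(a)] For fixed $\eta$, $\boM_\tau$ is a function on the torus $\T=(\R^2/2\Z^2)^E$.
\item[(b)] Translating an $\eta_i$ by $2\Z^2$ multiplies $\boM_\tau$ by a constant independent of $\xi$ and $\tau$.
\item[(c)] The factors $e^{\pi irw}$ combine to a quantity independent of $\xi$, equal to $1$ if $n=0$. So $\boM_\tau$ is meromorphic in the variables $w_e=r_e\tau+v_e$.
\end{enumerate}

Fix $\eta$. Let $A\subset\T$ be the set where some $u(\xi,\eta)$ lies in $\Z^2$, and $A'$ the set where some $\xi_e$ lies in $\Z^2$. These sets do not depend on $\tau$. As $\H$ is contractible, for any real $s$ the branches of $\boM_\tau^s$ define a unitary local system $\boL$ of rank one on $\T\setminus(A\cup A')$ which does not depend on $\tau$ either. By (c), the multivalued form
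$$\omega_\tau=\boM_\tau^s\ \textstyle\bigwedge_{e}dw_e$$
is closed. It can be integrated over chains with coefficients in $\boL$, that is, over linear combinations of simplices equipped with a branch.

\subsection{Proof of Theorem~\ref{finite}}
Let $(c,d)$ be the bottom row of $\gamma$. Put $\eta_i=z_i\,(c,d)$, and let $C_\gamma\subset\T$ be the image of $\Delta(z)$ under the embedding $\xi_e=x_e\,(c,d)$. It avoids $A\cup A'$ and its boundary lies in $A$. On $C_\gamma$ we have $dw_e=J\,dx_e$. Since $\vartheta(x,\gamma\tau)=K_{\gamma\tau}(0,x)$, Formula \eqref{klein} gives
$$J^{-k_s}\Psi_s(z;\gamma\tau)=\mathrm{const}\cdot\int_{C_\gamma}\omega_\tau ,$$
with a constant independent of $\tau$. As $z$ is rational, $\eta$ takes finitely many values modulo $2\Z^2$. By (b), it suffices to treat the matrices $\gamma$ giving one of these values.

Some care is needed because the closure of $C_\gamma$ may meet the polar set $A'$. Put $\rho(\xi)=\prod_u\|u(\xi,\eta)\|$ and, for $L>0$,
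$$X_L=\Bigl\{\xi\in\T\ \Big|\ \rho(\xi)^3\le L\prod_e\|\xi_e\|^8\Bigr\}.$$
The set $X_L\setminus A$ avoids $A'$, and on it $|\boM_\tau|=O(\rho^{1/4})$. By \eqref{sines}, each $C_\gamma$ lies in $X_L$ for $L$ large enough. It then defines a class in the Borel--Moore homology group $H^{BM}_{|E|}(X_L\setminus A;\boL)$.

View $\R/2\Z$ as a polygon. The pairs $(X_L,A)$ then form a semi-algebraic family of compact sets, so they have finitely many homeomorphism types by Hardt's triviality theorem \cite[\S9.3]{BCR}. Hence they admit triangulations with a bounded number of simplices, and the dimension of the above homology group is at most some number $b$ independent of $L$.

Take $b+1$ matrices $\gamma_j$, and $L$ large enough for all of them. Triangulate $X_L$ semi-algebraically so that $A$ and the closures of the $C_{\gamma_j}$ are subcomplexes. Some non-trivial combination $\sum\alpha_jC_{\gamma_j}$ is the boundary, modulo $A$, of a simplicial chain $\Sigma$ with coefficients in $\boL$. Apply Stokes' formula for semi-algebraic chains \cite{He} to $\Sigma\cap\{\rho\ge\epsilon\}$. For small $\epsilon>0$, the slices $\Sigma\cap\{\rho=\epsilon\}$ form a bounded semi-algebraic family of dimension at most $|E|$. Their $|E|$-dimensional volumes are therefore bounded, by the Cauchy--Crofton formula. So the integral of $\omega_\tau$ over the slice is $O(\epsilon^{s/4})$. Letting $\epsilon\to0$, we obtain
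$$\sum_j\alpha_j\int_{C_{\gamma_j}}\omega_\tau=0\qquad\text{for all }\tau\in\H .$$
Thus any $b+1$ of these functions are linearly dependent.\qed

\section{The function $\Lambda$ in higher genus}\label{lambda}

In this section $n=0$, $g\ge2$, and we prove Theorem B. For $x\in\R^E$ we denote by $x_v$ the triple of values at the vertex $v$.

\subsection{A product formula}
For $x\in\R^3$ let
$$R(x)=\sum_{m\ge1}\frac{\sin(\pi mx_1)\sin(\pi mx_2)\sin(\pi mx_3)}{\sin(\pi m\tau)} .$$
This is the series in Verlinde's formula for a pair of pants, with the root of unity in the denominator moved inside the unit disc. We put $Z=\vartheta'/\vartheta$ and
$$Q(x)=\frac{\vartheta(x_1)\vartheta(x_2)\vartheta(x_3)}{\prod_{i=0}^3\vartheta(u_i)},\qquad
\Theta(w)=\prod_{l\ge1}\prod_\pm\frac{1-\e((l-\frac12)\tau\pm w)}{1-\e(l\tau)} .$$
The following identities are classical.

\begin{Lemma}\label{product}
One has $\pi Q(x)=Z(u_1)+Z(u_2)+Z(u_3)-Z(u_0)$. For real $x$ and any $k\in\Z^3$ with odd sum,
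$$R(x)=\frac1{8i}\,Q(x+k\tau)=-2ie^{\pi i\tau}\,\frac{\vartheta(x_1)\vartheta(x_2)\vartheta(x_3)}{\prod_{i=0}^3\Theta(u_i)} .$$
\end{Lemma}

\begin{proof}
Take $u_1,u_2,u_3$ as coordinates. Both sides of the first identity are elliptic in $u_1$, have the same simple poles and residues, and vanish at $u_1=-u_2$. So they are equal. As $Q$ is elliptic in each of the three coordinates, we may take $k=(1,0,0)$, which shifts $u_1$ by $-\frac\tau2$ and the other three forms by $\frac\tau2$. The product expression then follows from \eqref{period} and $\vartheta(w\pm\frac\tau2)=\pm\frac i2e^{\mp\pi iw-\pi i\tau/2}\Theta(w)$. The series expression follows from
$$Z(w\pm\tfrac\tau2)=\mp\pi i+2\pi i\sum_{m\ge1}\frac{\sin2\pi mw}{\sin\pi m\tau}$$
and from $\sum_{i=1}^3\sin2\pi mu_i-\sin2\pi mu_0=4\prod_{i=1}^3\sin\pi mx_i$.
\end{proof}

Define $\log\Theta$ on $\R$ by summing principal logarithms. Then \eqref{defLambda} reads $\Lambda_g=2\int_{[0,1]^E}f\,dx$, where
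\begin{equation}\label{deff}
f(x)=(-2ie^{\pi i\tau})^{g-1}\frac{\prod_e\vartheta(x_e)}{\prod_u\Theta(u)^{1/2}},\qquad f(x)^2=\prod_vR(x_v).
\end{equation}
The function $f$ is smooth on $\R^E$, odd and $2$-periodic in each variable, and holomorphic in $\tau$.

For the graph with two vertices joined by three edges we have $f=R$. Since $\int_0^1\sin(\pi mx)dx$ is $\frac2{\pi m}$ for odd $m$ and zero for even $m$, we get $\Lambda_2=\Lambda$.

\subsection{Modularity and independence of the graph}

\begin{Proposition}
The function $\Lambda_g$ is modular of weight $2-2g$.
\end{Proposition}

\begin{proof}
We use Section~\ref{form} with $s=-\frac12$, for which $k_s=2\nu-2|E|=2-2g$. The local system $\boL$ and the form $\omega_\tau$ now extend to $\T\setminus A$, and $\omega_\tau$ vanishes on $A'\setminus A$. Let $\square\subset\T$ be the cube given by $\xi_e=(1,x_e)$, $0\le x_e\le1$. On it $\boM_\tau^{-1}=\prod_v8iR(x_v)$, by Lemma~\ref{product} with $k=(1,1,1)$. As before, \eqref{klein} gives
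$$J^{2g-2}\Lambda_g(\gamma\tau)=\mathrm{const}\cdot\int_{\square\gamma}\omega_\tau .$$
The compact chain $\square\gamma$ avoids $A$ and has its boundary in $A'$. So the integral depends only on its class in the finite dimensional space $H_{|E|}(\T\setminus A,A'\setminus A;\boL)$.
\end{proof}

The next statement is a Verlinde formula for $\Lambda_g$. By analytic continuation it implies that $\Lambda_g$ depends only on $g$.

\begin{Proposition}
Let $\tau\in\H$ be imaginary. There is a rapidly decreasing sequence $(\Omega_j)$, indexed by eigenfunctions of the Lamé operator $\partial^2+\frac14\wp$ and independent of $G$ and $g$, such that $\Lambda_g(\tau)=2\sum_j\Omega_j^{g-1}$.
\end{Proposition}

\begin{proof}
The series shows that $\partial_1^2R=\partial_2^2R$. The product formula shows that $(\partial_1^2-\partial_2^2)\log R=Z'(x_1)-Z'(x_2)$. Together they give
$$\bigl(\partial_1^2-\tfrac14Z'(x_1)\bigr)\sqrt{iR}=\bigl(\partial_2^2-\tfrac14Z'(x_2)\bigr)\sqrt{iR},$$
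and $-Z'$ is $\wp$ up to an additive constant. Write $\sqrt{iR}=S\prod_i\vartheta(x_i)^{1/2}$. The function $S$ is smooth, even and $2$-periodic in each variable, and the operator
$$P=\vartheta^{-1/2}\bigl(\partial^2-\tfrac14Z'\bigr)\vartheta^{1/2}=\partial^2+Z\partial+\frac{\vartheta''}{4\vartheta}$$
has the same effect on $S$ in all three variables.

Consider the sphere with the smooth metric $dx^2+\pi^{-2}\vartheta(x)^2d\alpha^2$, where $0\le x\le1$ and $\alpha\in\R/2\pi\Z$. On rotation invariant functions, $P$ is its Laplacian plus a smooth real potential. So $L^2([0,1],\vartheta\,dx)$ has an orthonormal basis of real eigenfunctions $\varphi_j$. The eigenvalues are simple: for two eigenfunctions with the same eigenvalue, $\vartheta$ times their Wronskian is constant and vanishes at $0$. Hence $S=\sum_jc_j\,\varphi_j\otimes\varphi_j\otimes\varphi_j$, and the $c_j$ decrease rapidly because $S$ is smooth on the product of three spheres. Now $f=i^{1-g}\prod_vS(x_v)\prod_e\vartheta(x_e)$. Integrating, and using that $G$ is connected, we get the formula with $\Omega_j=-ic_j^2$.
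\end{proof}

\subsection{Behavior at rational points}
It remains to prove the equality of limits in Theorem B. We take $H(-1)$ as the definition of $\sigma_g$ at an arbitrary rational number, so that no parity assumption is needed. Put $\tau=\frac bc+it$ with $c\ge1$, and
$$F_t(x)=(4cit)^{g-1}f(x).$$
We call $k\in\Z^E$ {\em odd} if its sum at each vertex is odd. In what follows $t\searrow0$, and $N_m$ and $W$ are computed with $\theta=b/c$.

\vspace{8pt}
{\bf I. The support of the limit.}
As in Lemma~\ref{vertical}, write $\tau=\gamma\tau'$ with $\Re\tau'\in\frac1c\Z$, $\Im\tau'=1/(c^2t)$ and $J=i/(ct)$. By \eqref{transf},
$$tZ(v+i\beta t,\tau)=-2\pi(v+i\beta t)+\frac ic\,Z\Bigl(\frac{iv}{ct}-\frac\beta c,\tau'\Bigr).$$
One has $Z(w+\tau',\tau')=Z(w,\tau')-2\pi i$, and $Z(w,\tau')=\pi\cot\pi w+o(1)$ uniformly for $|\Im w|\le\frac12\Im\tau'$. So for $\beta=\pm\frac12$ the expression above is bounded when $v\in\R$ is bounded. If $cv\notin\Z$, it tends to $-\frac{2\pi}c\saw{cv}$, uniformly for bounded real $\beta$.

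By Lemma~\ref{product}, it follows that $F_t$ is uniformly bounded on $\R^E$. It also follows that for $x\in\R^3$ with all $cu_i\notin\Z$, and uniformly for bounded $\beta\in\R^3$,
\begin{equation}\label{Qlim}
\frac{ct}2\,Q(x+i\beta t)\longrightarrow\chi(cx),\qquad\text{where }\chi=\saw{u_0}-\sum_{i=1}^3\saw{u_i}.
\end{equation}
Away from its discontinuities, $\chi$ is odd and $2$-periodic in each $x_i$, and on $(0,1)^3$ it is the indicator function of the tetrahedron $0<u_i<1$. For any odd $k$ we have
\begin{equation}\label{square}
F_t(x)^2=\prod_v\frac{ct}2\,Q(x_v-k_v\tau).
\end{equation}
Fix an odd $k^0$. We conclude that $F_t\to0$ almost everywhere outside the disjoint cells
\begin{equation}\label{cells}
\tfrac1c\,(j+\iota\Delta),\qquad j\in bk^0+2\Z^E,\quad\iota\in\{\pm1\}^E .
\end{equation}

\vspace{8pt}
{\bf II. The sign of the limit.}
Let $k$ be odd with all $m_u\ge0$, and let $y\in\frac1c\Delta$. We claim that
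\begin{equation}\label{signlim}
F_t\bigl(\tfrac bc\,k+y\bigr)\longrightarrow(-1)^{\sum_uN_{m_u}} .
\end{equation}
Continue $f$ analytically along the segment from $\frac bck+y$ to $k\tau+y$. Consider a form $u$, and write $U=u(k)=m+\frac12$ and $v=u(y)\in(0,\frac1c)$. The non-constant factors of $\Theta(u)$ have the shape $1-Y$, where $Y$ moves on a ray whose argument lies in $2\pi(\pm v+\frac1c\Z)$. This ray is not the positive real axis, so $\log\Theta(u)$ remains a sum of principal logarithms. At the endpoint, apply \eqref{flip} to $Y=\e(-l\tau-v)$ for $1\le l\le m$. Here $\Log(-Y)=-2\pi i(l\tau+v-\lfloor lb/c\rfloor-\frac12)$. Since also $\Log(1-\e(-v))=\log(2\sin\pi v)+\pi i(\frac12-v)$, we obtain
$$\log\Theta(U\tau+v)=\log2+\log\vartheta(v)+\pi i\bigl(U+2N_m-\tau(U^2-\tfrac14)-2Uv\bigr).$$
Insert this in \eqref{deff}, and use \eqref{balance} and \eqref{period}. The exponential factors cancel, leaving the exact formula
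$$f(k\tau+y)=(8i)^{1-g}\,(-1)^{\sum_uN_{m_u}}\,M(y;\tau)^{-1/2} .$$
By \eqref{Qlim} and \eqref{square}, $F_t^2\to1$ uniformly on the segment. By Lemma~\ref{vertical}(i), applied with denominator $c$ and $0<r<1$, the imaginary part of $\log M(y;\tau)$ tends to zero. So $F_t$ tends to $(-1)^{\sum N_{m_u}}$ at the endpoint, and hence on the whole segment. This proves \eqref{signlim}.

\vspace{8pt}
{\bf III. Comparison of the two limits.}
The function $\bar F_t=F_t\prod_e\Sign(\sin\pi x_e)$ is even and $2$-periodic in each variable. By \eqref{signlim}, it tends to $(-1)^{W(k)}$ on $\frac1c(bk+\Delta)$. In particular this sign depends only on $k$ modulo $2c$. Every odd class modulo $2c$ has a representative with all $m_u\ge0$, since one can add multiples of $(2c,\dots,2c)$.

Let $\mu$ be the mean of $(-1)^{W(k)}$ over the $c^{|E|}$ classes modulo $2c$ with $k\equiv k^0\pmod2$. For these classes, $bk$ runs once through $bk^0+2\Z^E$ modulo $2c$. So the cells \eqref{cells} in $(\R/2\Z)^E$ are the images of the $c^{|E|}$ cells $\frac1c(bk+\Delta)$ under the $2^{|E|}$ sign changes. By dominated convergence,
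\begin{equation}\label{Lambdalim}
(it)^{g-1}\Lambda_g(\tfrac bc+it)=2(4c)^{1-g}\,2^{-|E|}\int_{(\R/2\Z)^E}\bar F_t\ \longrightarrow\ 2(4c)^{1-g}\mu\Vol(\Delta).
\end{equation}
This also shows that $\mu$ does not depend on $k^0$.

Suppose now that $cq-bp=1$, so that $\frac qp-\frac bc=\frac1{cp}$. Then $\lfloor lq/p\rfloor=\lfloor lb/c\rfloor$ for $0<l<p$. Hence $\sigma_g(\frac qp)$ is the sum of the periodic function $(-1)^{W(k)}$ over the odd points of $p\Delta$. The odd classes modulo $2$ form an affine space under $H_1(G;\Z/2)$, so there are $2^g$ of them. As $p\to\infty$ we get
$$\sigma_g(\tfrac qp)=\bigl(2^{g-|E|}\mu\Vol(\Delta)+o(1)\bigr)p^{3g-3}.$$
Since $2^{g-|E|}=2\cdot4^{1-g}$, multiplying by $(cp)^{1-g}p^{2-2g}$ gives the limit \eqref{Lambdalim}.

The case $cq-bp=-1$ follows by changing the signs of $q$ and $b$. Indeed, $\theta\mapsto-\theta$ changes $D_m$ into $-D_m$ for $m<p$, so \eqref{dedekind} gives $\sigma_g(-\frac qp)=(-1)^{g-1}\sigma_g(\frac qp)$. On the other side $\Lambda_g(-\bar\tau)=(-1)^{g-1}\overline{\Lambda_g(\tau)}$, and the limit \eqref{Lambdalim} is real. This ends the proof of Theorem B.\qed

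\begin{Remark}{\em
For $b/c=0$ the theorem says that $\lim(it)^{g-1}\Lambda_g(it)$ is the leading coefficient of the Verlinde formula, that is, the volume of the $\SU_2$ character variety. For $g=2$ and $b/c=2/3$, the series $\Lambda$ gives the limit $\frac{16}{81\pi^4}\sum_{m\ \mathrm{odd}}m^{-4}=\frac1{486}$. This agrees with the value $\lim\sigma_2/\dim=\frac1{27}$ found in \cite{MY}, as $\dim\boV_p(S_2)\sim p^3/6$.}
\end{Remark}

\section{An upper bound for the signature}\label{bound}

Let $0<q<p$ be coprime odd integers. Write $\theta=q/p=[0;a_1,\dots,a_\ell]$ with $a_\ell\ge2$, and let $q_j/p_j$ now denote the convergents of this continued fraction. All constants in this section are absolute unless stated otherwise.

\begin{Theorem}\label{length}
There are $C,c>0$ such that for every $g\ge2$,
$$|\sigma_g(\tfrac qp)|\le(Ce^{-c\ell})^{g-1}\dim\boV_p(S_g).$$
\end{Theorem}

For $q>1$ the knot $K(p,q)$ is hyperbolic and has an alternating diagram with at most $\ell$ twist regions. Its volume is therefore at most $2v_8\ell$, where $v_8$ is the volume of the regular ideal octahedron \cite[Appendix]{GF}. So Theorem~\ref{length} implies Theorem C.

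The length $\ell$ tends to infinity when $q/p$ tends to an irrational number. Along the convergents of almost every number it is asymptotic to $\frac{12\log2}{\pi^2}\log p$, by Lévy's theorem \cite{Kh}. This gives the following.

\begin{Corollary}\label{saving}
Fix $g\ge2$. If $q/p$ tends to an irrational number along any sequence, then $\sigma_g(\frac qp)/\dim\boV_p(S_g)\to0$. There is $c'>0$, independent of $g$, such that $|\sigma_g(\frac qp)|\le p^{(3-c')(g-1)}$ for all sufficiently large convergents, with $q$ and $p$ odd, of almost every number in $[0,1]$.
\end{Corollary}

All genera $g\ge3$ will be controlled by a single sum in six variables. Let $G$ be the graph of genus $3$ whose vertices carry the triples
$$(k_1,k_3,k_4),\quad(k_2,k_3,k_4),\quad(k_1,k_5,k_6),\quad(k_2,k_5,k_6).$$
Extend $\phi(m)=(-1)^{N_m}$ to all $m\in\Z$ by the rule $\phi(m)=\epsilon_m\phi(m-1)$. For odd $k\in\Z^6$ put
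$$F(k)=\epsilon_{k_3}\epsilon_{k_4}\epsilon_{k_5}\epsilon_{k_6}\prod_u\phi(m_u).$$
We will show that a fixed proportion of the sum of $F$ cancels at each scale $p_j$.

\begin{Lemma}\label{cancel}
There are constants $A>1>\alpha>0$ with the following property. Let $1\le j\le\ell-2$, $P=p_{j+1}$ and $h=(2p_j,0,0,0,0,0)$. Every ball of radius $AP$ in $\R^6$ contains an open ball of radius $2\alpha P$ whose odd points all satisfy $F(k+h)=-F(k)$.
\end{Lemma}

\begin{proof}
Put $\delta_j=p_j\theta-q_j$ and $\psi(m)=(-1)^{q_jm}\phi(m)\phi(m+p_j)$. Then
$$\psi(m)\psi(m-1)=(-1)^{\lfloor m\theta+\delta_j\rfloor-\lfloor m\theta\rfloor}.$$
So $\psi$ changes sign exactly when $m\theta$ lies in a certain half-open arc of $\R/\Z$ of length $|\delta_j|$. Two such integers $m$ differ by at least $P$, by the best approximation property of convergents. Moreover $\delta_{j+1}$ is smaller than $\delta_j$ in absolute value and has the opposite sign. So if $m\theta$ lies in the arc, so does $(m+P)\theta$ or $(m+P+p_j)\theta$. The gaps between sign changes thus lie between $P$ and $2P$.

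Translation by $h$ changes the eight forms containing $k_1$ by $\pm p_j$. The sum of the corresponding eight integers $m_u$ is even. Hence
$$F(k)F(k+h)=\pm\prod\psi(m_u+c_u),$$
where the product is over these eight forms, and the sign and the shifts $c_u\in\{0,-p_j\}$ do not depend on $k$. Extend the right hand side to $\R^6$ by setting $m_u=\lfloor u\rfloor$, and rescale by $1/P$. We get a function with values $\pm1$ which changes sign exactly across eight families of parallel hyperplanes. The spacing in each family is bounded above and below. The eight directions are fixed and distinct, being given by $k_1\pm k_3\pm k_4$ and $k_1\pm k_5\pm k_6$.

Choose a unit disc in a hyperplane of the first family, at bounded distance from the center of the given ball. A bounded number of hyperplanes of the other families come near this disc, and they make fixed non-zero angles with it. For small $\alpha$ their $4\alpha$-neighborhoods cannot cover the disc. So some point of the disc is the center of a ball of radius $4\alpha$ which meets only one hyperplane. The function equals $-1$ on one half of this ball, and that half contains a ball of radius $2\alpha$.
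\end{proof}

\begin{Proposition}\label{sixsum}
One has $|\sum_{k\in\boC}F(k)|\le Cp^6e^{-c\ell}$.
\end{Proposition}

\begin{proof}
Let $\Gamma\subset\Z^6$ be the lattice of vectors with even sum at each vertex. For a finitely supported probability measure $\mu$ on $\Gamma$, put $F_\mu(k)=\sum_y\mu(y)F(k+y)$, and let $\|F_\mu\|$ be the supremum of $|F_\mu|$ over all odd $k$.

With the notation of Lemma~\ref{cancel}, suppose that $\mu$ is supported within distance $\alpha P$ of $0$. Then every ball of radius $AP$ contains a ball of radius $\alpha P$ on which $F_\mu(k)+F_\mu(k+h)=0$. If $P$ is at least some constant $P_0$, the smaller ball contains a proportion at least $\beta>0$ of the odd points of the larger one. Let $\mu'$ be the convolution of $\mu$ with the uniform measure on $\{0,h\}$ and with the uniform measure on the points of $\Gamma$ within distance $AP$ of $0$. Then
$$\|F_{\mu'}\|\le(1-\beta)\|F_\mu\|,$$
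and $\mu'$ is supported within distance $(A+3)P$ of $0$.

Since $p_{j+2}\ge2p_j$, there is a constant integer $b\ge2$ such that always $p_b\ge P_0$ and $\alpha p_{j+b}\ge(A+3)p_j$. Let $r=\lfloor\ell/2b\rfloor$. We may assume $r\ge1$, as $|\boC|\le p^6$. Start from the Dirac measure at $0$ and apply the construction with $P=p_b,p_{2b},\dots,p_{rb}$. We obtain a measure $\mu$ with $\|F_\mu\|\le(1-\beta)^r$, supported within distance $O(p_{rb})=O(2^{-\ell/4}p)$ of $0$. For $y\in\Gamma$, the sets $\boC$ and $\boC+y$ differ by $O(|y|p^5)$ points. Therefore
$$\sum_{k\in\boC}F(k)=\sum_{k\in\boC}F_\mu(k)+O(2^{-\ell/4}p^6)=O\bigl(((1-\beta)^r+2^{-\ell/4})p^6\bigr).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{length}]
The first term of the Verlinde formula gives $\dim\boV_p(S_g)\ge(p^3/2\pi^2)^{g-1}$. So it suffices to show that $|\sigma_g|\le(Cp^3e^{-c\ell})^{g-1}$.

Let $\Omega$ be the operator of multiplication by the handle element of the Frobenius algebra. One has $\sigma_g=\Tr(\Omega^{g-1})$, and the matrix of $\Omega$ in the basis $(e_i)$ has entries $\pm\sigma_{1,2}(\frac qp;i,j)$. Let $\|\Omega\|_2$ be the Hilbert--Schmidt norm of this matrix. For $g\ge3$ we have $|\sigma_g|\le\|\Omega\|_2^{g-1}$. Apply Proposition~\ref{signsum} to the graph with two vertices joined by two edges and one leg at each vertex. This gives
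$$\|\Omega\|_2^2=\sum_{i,j}\sigma_{1,2}(\tfrac qp;i,j)^2=\sum_{k\in\boC}F(k),$$
and we conclude by Proposition~\ref{sixsum}.

For $g=2$ we use the formula
$$\sigma_2(\tfrac qp)=\frac2p\sum_{m=1,\ \mathrm{odd}}^{p-2}\frac{\cot^3(\pi m/2p)}{\sin(\pi m\theta)}$$
of \cite{MM,Mu}. We may assume $\ell\ge2$. Put $j=\lfloor\ell/2\rfloor$. Then $|\sin\pi m\theta|\ge1/p_j$ for $0<m<p_j$, and $|\sin\pi m\theta|\ge2/p$ for $0<m<p$. Hence $\sigma_2=O(p^2p_j+p^3/p_j^2)=O(2^{-\ell/4}p^3)$.
\end{proof}

The constant $c'$ which this proof gives in Corollary~\ref{saving} is small. The weight of $\Lambda_g$ suggests the following weak form of \cite[Question 5.1]{MM}, which we leave open.

\begin{Question}
Let $g\ge3$. Is the upper limit of $\log|\sigma_g(\frac qp)|/\log p$ equal to $2g-2$ along the convergents of almost every real number?
\end{Question}

\section{Appendix: Hodge numbers}

Let $0<q<p$ be coprime odd integers, and write $\fl l=\lfloor lq/p\rfloor$. Godfard \cite{Go} constructs complex Hodge structures on the spaces $\boV_p(S_{g,n},\lambda)$ and shows that their Hodge polynomials form a $(1+1)$-dimensional TQFT. The same Frobenius algebra was found by Belkale, Fakhruddin and Mukhopadhyay \cite{BFM}. The Hodge polynomials are homogeneous in two variables. After setting a suitable one of them equal to $1$ and the other to $Y$, the algebra has an orthogonal basis $e_0=1,e_1,\dots,e_{p-2}$ with
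$$e_1e_j=e_{j+1}+Y^{\fl{j+1}-\fl j}e_{j-1},\qquad\epsilon(e_j^2)=Y^{\fl{j+1}},$$
where $e_{-1}=e_{p-1}=0$ and $\epsilon$ is the co-unit \cite[\S1.5]{Go}.

\begin{Proposition}
The Hodge polynomial of $\boV_p(S_{g,n},\lambda)$ is $Y^{-\sum_iN_{\lambda_i}}H(Y)$.
\end{Proposition}

\begin{proof}
The element $\epsilon(e_je_ke_l)$ is the Hodge polynomial of a pair of pants, so it vanishes on non-admissible triples. By the contraction used in Proposition~\ref{signsum}, it suffices to show that for an admissible triple with sum $2m$,
\begin{equation}\label{hodge}
\epsilon(e_je_ke_l)=Y^{N_{m+1}+N_{m-j}+N_{m-k}+N_{m-l}-N_j-N_k-N_l}.
\end{equation}
This holds for $j=0$. The relation $\epsilon((e_1e_j)e_ke_l)=\epsilon(e_j(e_1e_k)e_l)$ determines the value at an admissible triple $(j+1,k,l)$ from values with smaller first index. So we only have to check that the right hand side of \eqref{hodge} satisfies this relation.

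Define integers $a\ge1$ and $b,c\ge0$ by $j+1=b+c$, $k+1=a+c$ and $l+1=a+b$. After removing a common power of $Y$, the relation reads
$$Y^{\fl{a+b+c}+\fl b+\fl c-\fl{b+c}}+Y^{\fl a+\fl{b+c}}=Y^{\fl{a+b+c}+\fl a+\fl c-\fl{a+c}}+Y^{\fl b+\fl{a+c}}.$$
If $c=0$ the second and fourth terms are absent, and if $b=0$ the second and third are. In these cases both sides equal $Y^{\fl{a+b+c}}$. Otherwise, divide by $Y^{\fl a+\fl b+\fl c}$. Both sides become $2$, $1+Y$ or $2Y$, according to whether $\fl{a+b+c}-\fl a-\fl b-\fl c$ is $0$, $1$ or $2$.
\end{proof}

\end{document}
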